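\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hT}{\widehat T}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Smaller Exponent in the Sunflower Bound for\\ Subspaces Pairwise Meeting in a Point}
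\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider families of $k$-dimensional subspaces of a vector space over $\fq$, any two of which meet in a one-dimensional subspace. By the classical sunflower bound, such a family either has a common point or has $O(q^{2(k-1)})$ members, whereas a conjecture attributed to Deza predicts about $q^k$. The improvements known to us lower the exponent by at most $1/6$. We replace the exponent $2(k-1)$ by $\frac53(k-1)$, for every $k\ge3$, over all fields whose characteristic is large in terms of $k$, and hence over all prime fields. For $k=4$ we obtain the bound $O(q^4)$, which has the correct order of magnitude.

The proof places a large family inside an algebraic family of subspaces and studies the variety formed by the intersection points. The members through one point give a partial spread of the tangent space, and the second fundamental form restricts the size of this partial spread. When the variety is a hypersurface, we show that either every member contains many rational points at which the family degenerates, or the hypersurface is smooth enough for its points to be counted to second order.
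\end{abstract}

\section{Introduction}

A large family whose members have pairwise intersections of the same size tends to be trivial. For finite sets this is the theorem of Deza~\cite{Deza}: more than $k^2-k+1$ sets of size $k$ with constant intersection size form a sunflower, that is, all their pairwise intersections coincide. Projective planes show that the bound can be attained.

The corresponding families of subspaces are the equidistant constant dimension codes. They are studied in finite geometry and, following the work of K\"otter and Kschischang~\cite{KK}, in network coding; see \cite{ER,GR}. Put $\theta_k=(q^k-1)/(q-1)$. If $k$-dimensional subspaces over $\fq$ pairwise meet in a point and do not form a sunflower, then their number is at most $\theta_k^2-\theta_k+1$. This is the \emph{sunflower bound} \cite{DF,ER}, and it has order $q^{2k-2}$.

In contrast with the case of sets, this bound is believed to be far too large. Etzion and Raviv~\cite{ER} constructed families of size $\theta_{k+1}$, which has order $q^k$, and recorded the conjecture, attributed to Deza, that nothing larger exists. They also found a binary family with $k=3$ that exceeds this value by one. The basic problem is therefore to determine the order of magnitude, for fixed $k$ and growing $q$.

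Large families with $k=3$ were analysed by Beutelspacher, Eisfeld and M\"uller~\cite{BEM}. For larger $k$, Bartoli, Riet, Storme and Vandendriessche~\cite{BRSV} improved the lower order terms of the sunflower bound. The strongest general result known to us is due to Blokhuis, De Boeck and D'haeseleer~\cite{BDD}, who obtained the bound
\[
 \Bigl(\frac{2}{q^{1/6}}+\frac{4}{q^{1/3}}-\frac{5}{q^{1/2}}\Bigr)\theta_k^2
 \qquad (k\ge4,\ q\ge9).
\]
Thus the exponent was known to lie between $k$ and $2k-2-\frac16$.

In this paper we lower the exponent by an amount proportional to $k$. For every $k\ge3$ there is a constant $C_k$ such that, if the characteristic of $\fq$ exceeds $C_k$, every family $\cF$ as above which is not a sunflower satisfies
\[
 |\cF|\le C_k\,q^{5(k-1)/3}.
\]
For $k=4$ we prove that $|\cF|\le C_4q^4$, which confirms the conjectured order of magnitude (Theorem~\ref{thm:main}). There is no restriction on the dimension of the ambient space. Both bounds hold over all prime fields (Corollary~\ref{cor:prime}), and they apply to nonlinear equidistant rank-metric codes (Corollary~\ref{cor:matrices}). We do not reach the conjectured exponent $k$ when $k\ge5$, and we do not treat large fields of fixed characteristic.

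Our approach is to replace $\cF$ by an irreducible algebraic family containing many of its members. Algebraic families of pairwise incident planes are a classical subject, going back to Morin; see \cite{OGrady}. We do not need a classification of such families. We use only the variety $\Sigma$ formed by the intersection points, together with its second fundamental form in the sense of Griffiths and Harris~\cite{GH}. The members of $\cF$ through a point determine a partial spread of the tangent space of $\Sigma$, and a partial spread lying on a degenerate quadric is small.

This reduces the problem to the case in which $\Sigma$ is a hypersurface. There the argument depends on a log canonical threshold. If it is small, the method used by Koll\'ar~\cite{Kollar} for Ax's conjecture produces many rational points at which the family degenerates. If it is large, the estimate of Hooley and Katz~\cite{Hooley} counts the points of $\Sigma$ accurately enough for Johnson's second moment argument~\cite{Johnson} to apply.

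\paragraph{Organization.}
Section~\ref{sec:prelim} contains the background on equidistant codes, point counting and singularities. Section~\ref{sec:spreads} proves two bounds for partial spreads on quadrics. Section~\ref{sec:variety} constructs $\Sigma$ and treats the case in which the intersection points on a member form a nonlinear variety. Section~\ref{sec:linear} treats the linear case. The main results are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Dimensions of subspaces are vector space dimensions, and a \textbf{point} is a one-dimensional subspace. We write $\PP(V)$ for the space of points of $V$, $\Gr(k,V)$ for the Grassmannian, and $E^\perp\le V^*$ for the annihilator of $E\le V$.

\subsection{Equidistant codes}

\begin{definition}
Let $k\ge2$. A \textbf{$(k,1)$-code} is a set of $k$-dimensional subspaces of a finite-dimensional vector space, any two of which meet in exactly one point. It is a \textbf{sunflower} if some point lies on all its members.
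\end{definition}

\begin{example}[\cite{ER}]\label{ex:plucker}
Let $U=\fq^{k+1}$. The subspaces $v\wedge U$ of $\bigwedge^2U$, with $v\ne0$, form a $(k,1)$-code of size $\theta_{k+1}>q^k$ which is not a sunflower.
\end{example}

The first two parts of the next lemma are the usual proof of the sunflower bound.

\begin{lemma}\label{lem:basic}
Let $\cF$ be a $(k,1)$-code over $\fq$ which is not a sunflower.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every point lies on at most $\theta_k$ members of $\cF$.
\item $|\cF|\le\theta_k^2$.
\item There is a $(k,1)$-code of size $|\cF|$ in $\fq^{6k}$ which is not a sunflower.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a point $P$, choose a member not containing it. The members through $P$ meet this member in distinct points, which proves (i). Applying (i) to the points of one member gives (ii).

The subspaces $E+F$, with $E,F\in\cF$, contain at most $\theta_k^4q^{2k-1}<q^{6k}$ vectors in total. If the ambient dimension exceeds $6k$, take the quotient by a vector lying in none of them. The quotient map is injective on every $E+F$. It therefore preserves the pairwise intersections and keeps distinct points of a member distinct. Repeating this step proves (iii).
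\end{proof}

\begin{lemma}[Johnson \cite{Johnson}]\label{lem:johnson}
If the members of a $(k,1)$-code of size $N$ cover at most $v$ points, then
\[
 \frac{\theta_k}{N}\ge\frac{\theta_k^2}{v}-1.
\]
\end{lemma}

\begin{proof}
If $r_P$ members pass through $P$, then $\sum r_P=N\theta_k$ and $\sum r_P^2=N\theta_k+N(N-1)$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Counting points}\label{subsec:ultra}

We use an ultraproduct to avoid keeping track of the degrees of the varieties that occur; see \cite[Appendix~A]{BGT} for this technique. Let $K$ be a nonprincipal ultraproduct of finite fields $\mathbb F_{q_i}$ whose characteristics tend to infinity. Then $K$ has characteristic zero.

An \textbf{internal set} will mean an ultraproduct of finite sets. Its cardinality is a nonstandard integer, and when working over $K$ we put $q=|K|$. We write $x=O(y)$ if $|x|\le Cy$ for some real $C$, and $x=o(y)$ if $|x|\le\epsilon y$ for every real $\epsilon>0$. By \L o\'s's theorem, counting statements valid over finite fields of odd order hold for internal sets over $K$. In particular, an internal integer-valued function on a nonempty internal set attains its maximum and its minimum.

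Varieties are quasi-projective and defined over $K$, and statements about general points refer to $\Kb$. A variety is given by finitely many polynomials, so its set of $K$-points is internal. The following estimates are uniform for equations of bounded degree, and hence hold over $K$.

\begin{theorem}\label{thm:count}
Let $X$ be a variety of dimension $r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Lang--Weil \cite{LW})} We have $|X(K)|=O(q^r)$. If $X$ is geometrically irreducible, then $|X(K)|=(1+o(1))q^r$.
\item \textup{(Hooley--Katz \cite{Hooley})} If $X\subset\PP^{r+1}$ is a hypersurface whose singular locus has dimension at most $s$, then $|X(K)|=\theta_{r+1}+O(q^{(r+s+1)/2})$.
\end{enumerate}
\end{theorem}

We also use Warning's second theorem~\cite{Warning}: a form of degree $d\ge1$ on a vector space over $\fq$ vanishes on a proportion at least $q^{-d}$ of the vectors.

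\subsection{Fundamental forms and log canonical thresholds}

The facts in this subsection are usually stated over $\mathbb C$. They hold over $\Kb$ by the Lefschetz principle.

Let $P=\langle u\rangle$ be a smooth point of $X\subseteq\PP(V)$, and let $\hT_PX\le V$ be the tangent space at $u$ to the cone over $X$. Differentiating tangent vector fields gives the \textbf{second fundamental form}
\[
 \II_u:\hT_PX\times\hT_PX\longrightarrow V/\hT_PX.
\]
It is symmetric and bilinear, and $u$ lies in its radical. The preimage in $V$ of the span of its values is the \textbf{second osculating space} $\hT^{(2)}_PX$. If $X'\subseteq X$ is smooth at $P$, the restriction of $\II_u$ to $\hT_PX'$ is the second fundamental form of $X'$, reduced modulo $\hT_PX$. A geometrically irreducible closed variety whose second fundamental form vanishes at a general point is linear. We refer to \cite{GH} for these facts.

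For a nonzero proper homogeneous ideal $\fb$ of polynomial functions on a vector space, $\lct(\fb)$ denotes its log canonical threshold. By homogeneity, it equals the threshold at the origin.

\begin{theorem}\label{thm:lct}
Let $\fb$ be such an ideal on a space $E$ of dimension $n$, and let $X\subset E$ be the scheme it defines.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Musta\c t\u a \cite{Mustata})} We have $\dim X\le n-\lct(\fb)$, and the first jet scheme $\{(u,x):u\in X,\ x\in T_uX\}$ has dimension at most $2(n-\lct(\fb))$.
\item \textup{(\cite[Section~9.5]{Lazarsfeld})} If $\Lambda\le E$ and $\fb|_\Lambda\ne0$, then $\lct(\fb|_\Lambda)\le\lct(\fb)$.
\item \textup{(Kawamata \cite[Proposition~1.5]{Kawamata})} For a log canonical pair on a smooth variety, every irreducible component of the intersection of two log canonical centres is a log canonical centre.
\end{enumerate}
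\end{theorem}

The next statement is a variant of Koll\'ar's argument in \cite{Kollar}.

\begin{proposition}\label{prop:zeros}
Let $E$ be a $K$-space of dimension $a+1$, and let $\fb\ne0$ be generated by forms of degree $m\ge1$ on $E$. If $\lct(\fb)\le2$ and $2m\le a$, then $\fb$ vanishes at no fewer than $q^{a-2m}$ points of $\PP(E)(K)$.
\end{proposition}

\begin{proof}
We show that every $K$-subspace $\Lambda$ of dimension $2m+1$ contains such a point. Averaging over $\Lambda$ then gives at least $\theta_{a+1}/\theta_{2m+1}\ge q^{a-2m}$ points.

We may assume $\fb|_\Lambda\neq0$. Let $G$ be the divisor on $\Lambda$ of the product of three general $K$-linear combinations of the generators. By Bertini's theorem, $G$ has simple normal crossings away from the zeros of $\fb$. Its equation lies in $\fb^3|_\Lambda$, so its threshold $\lambda$ is at most $2/3$ by Theorem~\ref{thm:lct}(ii). Hence the log canonical centres of $(\Lambda,\lambda G)$ over $\Kb$ lie in the zero set of $\fb$.

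There are finitely many centres, so they are cones and contain the origin. By Theorem~\ref{thm:lct}(iii) there is a unique minimal centre $Y$. It is Galois invariant, and is therefore a geometrically irreducible variety over $K$.

The blow-up of $\Lambda$ at the origin is a line bundle over $\PP(\Lambda)$. Pulling it back to a log resolution of $(\PP(\Lambda),\PP(G))$ gives a log resolution of $(\Lambda,\lambda G)$. In the crepant boundary the zero section has coefficient $3m\lambda-2m\le0$, and all other components are unions of fibres. Thus no centre is the origin, and $\dim Y\ge1$. By Theorem~\ref{thm:count}(i), $Y$ has a nonzero $K$-point.
\end{proof}

\section{Partial spreads on quadrics}\label{sec:spreads}

In this section $q$ is odd and $T$ is an $\fq$-space of dimension $2a$. A \textbf{partial spread} is a set of pairwise complementary $a$-dimensional subspaces of $T$. It has at most $q^a+1$ elements, and on a degenerate quadric it has far fewer.

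\begin{lemma}\label{lem:degenerate}
Let $Q$ be a nonzero degenerate quadratic form on $T$. Then $Q$ vanishes on at most $q^{\lfloor a/2\rfloor}+1$ elements of a partial spread.
\end{lemma}

\begin{proof}
Assume that $Q$ vanishes on at least two elements, and let $R$ be its radical. If $Q$ vanishes on $S$, then the image of $S$ in $T/R$ has dimension at most $\frac12\dim(T/R)$, so $\dim(S\cap R)\ge\frac12\dim R$. The subspaces $S\cap R$ pairwise meet in zero, so equality holds.

Write $\dim R=2s$, where $0<s<a$. The subspaces $S\cap R$ form a partial spread of $R$. The images of the subspaces $S$ have dimension $a-s$ and pairwise span $T/R$, so they form a partial spread of $T/R$. The number of elements is therefore at most $q^{\min\{s,a-s\}}+1$.
\end{proof}

We next consider a space of forms in which different elements of the partial spread impose independent conditions.

\begin{proposition}\label{prop:system}
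Let $\cS$ be a partial spread and $\cQ$ a vector space of quadratic forms on $T$. For $S\in\cS$, let $\cQ_S$ consist of the forms in $\cQ$ that vanish on $S$. Suppose that, for some $c\ge1$, every $\cQ_S$ has codimension $c$ and every $\cQ_S\cap\cQ_{S'}$ with $S\ne S'$ has codimension $2c$. Then
\[
 |\cS|\le15\,q^{a/2+2c}.
\]
\end{proposition}

\begin{proof}
Put $r=|\cS|$ and $\mu=rq^{-c}$. We may assume $\mu\ge8q^{a/2}$. Choose $Q\in\cQ$ uniformly at random, and let $n(Q)$ be the number of elements of $\cS$ on which it vanishes. The events $Q\in\cQ_S$ are pairwise independent, so $n(Q)$ has mean $\mu$ and variance at most $\mu$. The zero form alone contributes $(r-\mu)^2/|\cQ|$ to the variance, whence
\begin{equation}\label{eq:Qlarge}
 |\cQ|\ge rq^c/3.
\end{equation}
By Lemma~\ref{lem:degenerate}, a nonzero degenerate form has $n(Q)\le2q^{a/2}\le\mu/4$. By Chebyshev's inequality, these forms have total probability at most $2/\mu$.

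Fix three distinct elements of $\cS$. In suitable coordinates $(x,y)$ they are $x=0$, $y=0$ and $x=y$. A form vanishing on all three is $Q(x,y)=\beta(x,y)$, with $\beta$ an alternating bilinear form. If $a$ is odd, then $Q$ is degenerate. If $a$ is even, it is degenerate when the Pfaffian of $\beta$, which has degree $a/2$, vanishes. By Warning's theorem, a proportion at least $q^{-a/2}$ of the forms of $\cQ$ that vanish on the three elements are degenerate.

Jensen's inequality shows that the mean of $n(n-1)(n-2)$ is at least $(\mu-2)^3\ge\mu^3/4$. Summing over ordered triples, and separating the zero form from the other degenerate forms, we obtain
\[
 \frac{\mu^3}{4q^{a/2}}
 \le\frac{r^3}{|\cQ|}+\frac2\mu\,(2q^{a/2})^3
 \le\frac{r^3}{|\cQ|}+\frac{\mu^3}{256\,q^{a/2}}.
\]
Hence $|\cQ|\le5q^{a/2+3c}$, and \eqref{eq:Qlarge} gives the result.
\end{proof}

\section{The variety of intersection points}\label{sec:variety}

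In this section and the next we work over the field $K$ of Section~\ref{subsec:ultra}. We fix an integer $k\ge3$, a real number $\nu\ge k$, and an internal $(k,1)$-code $\cF$ in $V=K^{6k}$ which is not a sunflower and whose size is not $O(q^\nu)$.

Among the closed subvarieties $Z\subseteq\Gr(k,V)$ for which $|\cF\cap Z(K)|$ is not $O(q^\nu)$, choose a minimal one. Replace $\cF$ by $\cF\cap Z(K)$ and put $N=|\cF|$. Then
\begin{equation}\label{eq:dense}
 q^\nu=o(N),\quad\text{and every proper closed subset of $Z$ contains $O(q^\nu)$ members of $\cF$.}
\end{equation}
In particular $Z$ is irreducible. Its $K$-points are dense, so it is geometrically irreducible.

To \textbf{shrink} $Z$ means to replace it by a dense open subset and to discard the members of $\cF$ outside that subset. This preserves \eqref{eq:dense}, and we shall do it finitely many times. Every point still lies on at most $\theta_k$ members, so the code never becomes a sunflower.

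\begin{lemma}\label{lem:pairs}
A proper closed subset $Y\subset Z\times Z$ contains $o(N^2)$ elements of $\cF\times\cF$.
\end{lemma}

\begin{proof}
The subspaces $E$ whose fibre $Y_E$ is all of $Z$ form a proper closed subset. For the other members $E$, the number $|Y_E\cap\cF|$ attains a maximum, which is $O(q^\nu)$ by \eqref{eq:dense}. So $Y$ contains $O(Nq^\nu)$ pairs.
\end{proof}

Consequently $E\cap F\ne0$ for all $E,F\in Z$. The map $\pi(E,F)=E\cap F$ is a morphism to $\PP(V)$ on the open set where the intersection is a point. This open set contains every pair of distinct members of $\cF$.

\begin{definition}
Let $\Sigma\subseteq\PP(V)$ be the closure of the image of $\pi$. Let $I\subseteq Z\times\Sigma$ be the closure of the set of pairs $(E,\pi(E,F))$. The fibre $\Sigma_E\subseteq\PP(E)$ of $I$ over $E$ is the \textbf{intersection locus} of $E$.
\end{definition}

Both $\Sigma$ and $I$ are geometrically irreducible. The generic fibre of $I\to Z$ is the closure of an image of $Z$. After shrinking $Z$, we may therefore assume that $Z$ is smooth and that all $\Sigma_E$ are geometrically irreducible of the same dimension $a$. If $a=0$, then the point $\Sigma_E$, for $E\in\cF$, would lie on every member of $\cF$. Hence $a\ge1$.

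\begin{lemma}\label{lem:dim}
We have $\dim\Sigma=2a$.
\end{lemma}

\begin{proof}
Let $(E,F)$ be general and $P=E\cap F$. By generic smoothness, the differential of $\pi$ maps onto the tangent space of $\Sigma$, and its restrictions to the two factors map onto the tangent spaces of $\Sigma_F$ and $\Sigma_E$. Thus $\hT_P\Sigma=\hT_P\Sigma_E+\hT_P\Sigma_F$. The summands have dimension $a+1$ and lie in $E$ and $F$, so they meet in $P$.
\end{proof}

Define $c\ge0$ by $\dim\hT_P^{(2)}\Sigma_E=a+1+c$ for general $(E,P)\in I$. This space lies in $E$, so
\begin{equation}\label{eq:ac}
 a+c\le k-1.
\end{equation}

\begin{proposition}\label{prop:nonlinear}
If $c\ge1$, then $N=O\bigl(q^{\min\{2a,\ 3a/2+2c\}}\bigr)$.
\end{proposition}

\begin{proof}
Let $I^\circ\subseteq I$ be a dense open set on which $P$ is a smooth point of both $\Sigma$ and $\Sigma_E$, and $\dim\hT^{(2)}_P\Sigma_E=a+1+c$. For $P=\langle u\rangle\in\Sigma(K)$, let $r_P$ be the number of $E\in\cF$ with $(E,P)\in I^\circ$.

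Suppose that $r_P\ge2$. Two of these members meet only in $P$, so the spaces $S_E=\hT_P\Sigma_E/P$ form a partial spread of $T=\hT_P\Sigma/P$. Let $\cQ$ be the space of quadratic forms
\[
 x\longmapsto z(\II_u(x,x)),\qquad z\in(\hT_P\Sigma)^\perp,
\]
on $T$. The form given by $z$ vanishes on $S_E$ if and only if $z$ annihilates $\hT^{(2)}_P\Sigma_E$. This amounts to at most $c$ linear conditions. For two distinct members, the space $\hT^{(2)}_P\Sigma_E+\hT^{(2)}_P\Sigma_F$ has dimension $2a+1+2c$ and contains $\hT_P\Sigma$. So two members impose exactly $2c$ conditions, and each imposes exactly $c$.

Proposition~\ref{prop:system} now gives $r_P\le r$, where $r=\min\{q^a+1,\,15q^{a/2+2c}\}$. By Lemmas~\ref{lem:pairs} and~\ref{lem:dim},
\[
 (1-o(1))N^2\le\sum_Pr_P^2=O(q^{2a}r^2).\qedhere
\]
\end{proof}

\section{Codes with linear intersection loci}\label{sec:linear}

Throughout this section we assume $c=0$. After shrinking $Z$, we have $\Sigma_E=\PP(E')$ for a subspace $E'\le E$ of dimension $a+1$, and $E\mapsto E'$ is a morphism. For distinct members of $\cF$ we have $E'\cap F'=E\cap F$. Hence the spaces $E'$ form an $(a+1,1)$-code of size $N$ which is not a sunflower.

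We replace $\cF$ by this code and $Z$ by a smooth dense open subset of the closure of its image. Property \eqref{eq:dense} and the variety $\Sigma$ are preserved. From now on, therefore,
\[
 \dim E=a+1\le k\quad\text{and}\quad\Sigma_E=\PP(E)\qquad(E\in Z).
\]
Lemma~\ref{lem:basic}(ii) gives $N=O(q^{2a})$, so $a\ge2$.

\subsection{Regular and critical points}

Let $T_E\le\Hom(E,V/E)$ be the tangent space of $Z$ at $E$. On the smooth variety of pairs $(E,u)$ with $0\ne u\in E$, consider the map $\varepsilon(E,u)=u$. The image $M(E,u)$ of its differential is the preimage in $V$ of
\[
 T_Eu=\{Bu:B\in T_E\}\le V/E.
\]
Since $\varepsilon$ dominates the cone over $\Sigma$, we have $\dim M(E,u)\le2a+1$, with equality in general.

\begin{definition}
The vector $u$ and the point $\langle u\rangle$ are \textbf{regular} on $E$ if $\dim M(E,u)=2a+1$, equivalently if $\dim T_Eu=a$. Otherwise they are \textbf{critical}. We write $\kappa_E$ for the number of critical $K$-points of $\PP(E)$.
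\end{definition}

The second fundamental form extends to all regular pairs, even if $\langle u\rangle$ is singular on $\Sigma$.

\begin{lemma}\label{lem:tangent}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E,F\in Z$ and $E\cap F=\langle u\rangle$, then $M(E,u)\le E+F$.
\item For every regular pair $(E,u)$, with $M=M(E,u)$, there is a symmetric bilinear map $\II:M\times M\to V/M$. It depends regularly on $(E,u)$, equals the second fundamental form of $\Sigma$ at smooth points, and satisfies
\begin{equation}\label{eq:II}
 \II(y,x)=Bx\bmod M\qquad\text{if }x\in E,\ B\in T_E,\ y\equiv Bu\bmod E.
\end{equation}
\item The preimage in $V$ of the span $T_EE$ of all the spaces $T_Eu$ is the same for all general $E\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $E$ moves in $Z$, the point $E\cap F$ moves regularly inside $F$. The derivative of a local generator of this point in the direction $B$ lies in $F$ and is congruent to $Bu$ modulo $E$.

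(ii) On the regular locus, $M$ is a subbundle of the trivial bundle with fibre $V$. For a tangent vector $v$ and a local section $s$ of $M$, the class of $\partial_vs$ in $V/M$ depends only on $v$ and on the value of $s$. Over the smooth locus of $\Sigma$ it equals $\II_u(d\varepsilon(v),s)$. Now $d\varepsilon$ is a surjection of vector bundles onto $M$. By density, this class therefore factors everywhere through a symmetric bilinear map on $M$. To obtain \eqref{eq:II}, take for $s$ a local section of the tautological bundle of $Z$ with value $x$.

(iii) For general $E$ and $F$, meeting in $P=\langle u\rangle$, we have $\hT_P\Sigma=E+F$. The form $\II_u$ vanishes on $F\times F$, so its values are spanned by those in \eqref{eq:II}. Hence the preimage of $T_EE$ is $\hT_P^{(2)}\Sigma$. By symmetry, so is the preimage of $T_FF$.
\end{proof}

We replace $V$ by the common subspace in (iii), which is defined over $K$. After shrinking $Z$, we may assume that every $E\in Z$ contains a regular point that is smooth on $\Sigma$, and that
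\begin{equation}\label{eq:span}
 T_EE=V/E.
\end{equation}
Write $\dim V=2a+1+e$, so that $e$ is the codimension of $\Sigma$. If $e=0$, the annihilators of the members are $a$-dimensional and pairwise meet in zero. Then $N\le\theta_{2a+1}/\theta_a=O(q^{a+1})$, contrary to \eqref{eq:dense}. Thus $e\ge1$.

We next show that the members have few critical points on average.

\begin{proposition}\label{prop:critical}
We have $\sum_{E\in\cF}\kappa_E=o(Nq^{a-1})$. If $e=1$, then $\sum_{E\in\cF}\kappa_E=O(q^{2a})$.
\end{proposition}

\begin{proof}
By generic smoothness and Noetherian induction, the variety of critical pairs $(E,P)$ is a finite union of smooth irreducible varieties $J$, each of which maps by a smooth morphism onto a smooth variety $S\subseteq\Sigma$. Fix one of them and write $\dim S=2a-\sigma$. For $(E,P)\in J$, with $P=\langle u\rangle$, we have
\begin{equation}\label{eq:stratum}
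 E+\hT_PS\le M(E,u),\qquad\dim M(E,u)\le2a.
\end{equation}
In particular $\sigma\ge1$. For $P\in S(K)$, let $r_P$ be the number of $E\in\cF$ with $(E,P)\in J$. We have to bound $\sum r_P$.

If $\sigma=1$, then \eqref{eq:stratum} gives $E\le\hT_PS$. Two members span a space of dimension $2a+1$, so $r_P\le1$ and $\sum r_P=O(q^{2a-1})$. If $\sigma\ge2$, we use that $\sum r_P(r_P-1)=o(N^2)$ by Lemma~\ref{lem:pairs}. The Cauchy--Schwarz inequality then yields
\[
 \sum r_P\le|S(K)|+\Bigl(|S(K)|\sum r_P(r_P-1)\Bigr)^{1/2}=O(q^{2a-2})+o(Nq^{a-1}).
\]
Since $q^{a+1}=o(N)$, the first assertion follows.

Now let $e=1$, and fix $P$. For each of the $r_P$ members put $A_E=(E+\hT_PS)^\perp$. These spaces lie in $(\hT_PS)^\perp$, which has dimension $\sigma+1$, and they have dimension at least two by \eqref{eq:stratum}. For distinct members, Lemma~\ref{lem:tangent}(i) gives $\hT_PS\le E+F$. Therefore
\[
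 A_E\cap A_F=(E+F)^\perp,
\]
which is one-dimensional. So the spaces $A_E$ are distinct, and those of a given dimension $j$ form a $(j,1)$-code.

If this code is a sunflower, it has at most $\theta_\sigma$ members. Otherwise $2j-1\le\sigma+1$, and it has at most $\theta_j^2=O(q^\sigma)$ members by Lemma~\ref{lem:basic}(ii). Hence $r_P=O(q^\sigma)$, uniformly in $P$, and $\sum r_P=O(q^{2a})$.
\end{proof}

\subsection{Codimension at least two}

A \textbf{tangent triple} $(E,u,z)$ consists of a regular pair $(E,u)$ and a nonzero $z\in M(E,u)^\perp$. It determines a quadratic form
\[
 Q(y)=z(\II(y,y))\quad\text{on}\quad M(E,u)/\langle u\rangle.
\]
By \eqref{eq:II}, this form vanishes on $E/\langle u\rangle$, and by \eqref{eq:II} and \eqref{eq:span} it is nonzero. We call the triple \textbf{degenerate} if $Q$ is degenerate. Put
\[
 R_E(z)=\{x\in E:z(Bx)=0\text{ for all }B\in T_E\}.
\]
This space contains $u$, and \eqref{eq:II} shows that $R_E(z)/\langle u\rangle$ lies in the radical of $Q$. Thus
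\begin{equation}\label{eq:nondeg}
 R_E(z)=\langle u\rangle\quad\text{for every nondegenerate triple }(E,u,z).
\end{equation}

\begin{proposition}\label{prop:codim}
If $e\ge2$, or if every tangent triple is degenerate, then $N=O(q^{a+\lfloor a/2\rfloor})$.
\end{proposition}

\begin{proof}
On the geometrically irreducible variety of tangent triples, consider the morphism
\[
 (E,u,z)\longmapsto(u,z,M(E,u),Q),
\]
and let $Y$ be the closure of its image. Over the smooth locus of $\Sigma$, the last two entries are determined by the first two. Hence $Y$ is irreducible of dimension $2a+1+e$. Let $Y'\subseteq Y$ be the closed subset on which $Q$ is degenerate. By Lemma~\ref{lem:degenerate}, a $K$-point of $Y'$ comes from at most $q^{\lfloor a/2\rfloor}+1$ members of $\cF$.

By Proposition~\ref{prop:critical}, there are $(1+o(1))Nq^{a+1+e}$ tangent triples over $K$ with $E\in\cF$. If $Y'=Y$, comparison with $|Y(K)|=O(q^{2a+1+e})$ gives the result.

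Suppose that $Y'\ne Y$ and $e\ge2$. Up to scaling $u$ and $z$, a member $E$ lies in $(\theta_{a+1}-\kappa_E)\theta_e$ triples over $K$. By \eqref{eq:nondeg}, a nondegenerate one is determined by the point $\langle z\rangle$ of $\PP(E^\perp)$, and there are $\theta_{a+e}$ such points. Moreover,
\[
 \theta_{a+1}\theta_e-\theta_{a+e}=\theta_a(\theta_e-1)\ge q^{a+e-2}.
\]
Sum over $E$, use Proposition~\ref{prop:critical}, and restore the two scalars. We find at least $(1-o(1))Nq^{a+e}$ degenerate triples. Since $|Y'(K)|=O(q^{2a+e})$, the result follows.
\end{proof}

\subsection{Hypersurfaces}

We now assume that $e=1$ and that some tangent triple is nondegenerate. We shrink $Z$ so that every $E\in Z$ has the following two properties over $\Kb$:
\begin{itemize}
\item it belongs to a nondegenerate triple;
\item for a general two-dimensional $L\le E$, the space $T_E|_L$ of restrictions to $L$ has the largest dimension that occurs on $Z$.
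\end{itemize}
Fix a member $E\in\cF$ for which $\kappa_E$ is minimal. By Proposition~\ref{prop:critical},
\begin{equation}\label{eq:kappa}
 N\kappa_E=O(q^{2a}).
\end{equation}

Write $V=E\oplus W$, identify $W$ with $V/E$, and use coordinates $(u,w)$. Both summands have dimension $a+1$. Let $f$ be an absolutely irreducible equation of $\Sigma$. Since $\Sigma$ contains $\PP(E)$ and is smooth at a general point of it, we can write
\begin{equation}\label{eq:f}
 f(u,w)=\Delta(u)\,h(u,w)+(\text{terms of degree at least two in }w),
 \qquad h(u,w)=\langle\phi(u),w\rangle.
\end{equation}
Here $\Delta$ is a nonzero form, and $\phi:E\to W^*$ is given by forms $\phi_0,\dots,\phi_a$ of some degree $\delta$ without a common factor.

Every $B\in T_E$ is tangent to a formal curve in $Z$, consisting of the graphs of linear maps $A(t)\equiv tB\bmod t^2$ from $E$ to $W$. Then
\begin{equation}\label{eq:arc}
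 f(u,A(t)u)=0,\qquad\text{and hence}\qquad\langle\phi(u),Bu\rangle=0,
\end{equation}
identically in $u$. By \eqref{eq:span}, it follows that $\delta\ge1$. It also follows that the rational map defined by $\phi$ is $u\mapsto(T_Eu)^\perp$, which is a morphism on the regular locus. As the $\phi_i$ have no common factor, all their common zeros are critical.

Let $D$ be a reduced equation of the codimension one part of the critical locus of $E$, with $D=1$ if that part is empty. Put
\[
 m=\delta+\deg D,\qquad\fb=(D\phi_0,\dots,D\phi_a).
\]
Every zero of $\fb$ in $\PP(E)$ is critical. We first show that a large value of $m$ forces the code to be small.

\begin{lemma}\label{lem:lines}
We have $N=O(q^{2a-m})$.
\end{lemma}

\begin{proof}
Let $L\le E$ be a general two-dimensional subspace. On the line $\PP(L)$ the map $\phi$ has no zero, and $D$ has $\deg D$ distinct zeros. The kernel $\mathcal N$ of
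\[
 \phi:W\otimes\mathcal O(1)\longrightarrow\mathcal O(\delta+1)
\]
has rank $a$ and degree $a-\delta$. The space $T_E|_L$ generates a subsheaf $\mathcal N'\subseteq\mathcal N$ of rank $a$, which differs from $\mathcal N$ at each zero of $D$. Thus $\deg\mathcal N'\le a-m$. Since $\mathcal N'$ is a globally generated bundle on a line,
\[
 \dim T_E|_L\le h^0(\mathcal N')=a+\deg\mathcal N'\le2a-m.
\]

Consider the map $(F,L)\mapsto L$ from the variety of pairs with $L\le F\in Z$ to $\Gr(2,V)$. Its differential has rank $2(a-1)+\dim T_F|_L$. By generic smoothness and our choice of $Z$, its image has dimension at most $2(a-1)+2a-m$. Each member of $\cF$ contains at least $q^{2(a-1)}$ two-dimensional $K$-subspaces, and none of these lies in two members. Theorem~\ref{thm:count}(i) gives the result.
\end{proof}

When $\fb$ has mild singularities, the factor $\Delta$ in \eqref{eq:f} cannot occur.

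\begin{lemma}\label{lem:Delta}
If $\lct(\fb)>2$, then $D=1$ and $\Delta$ is constant.
\end{lemma}

\begin{proof}
We work over $\Kb$. By Theorem~\ref{thm:lct}(i), the zero set of $\fb$ has codimension at least three in $E$. So $D=1$, and the critical locus has codimension at least two. Suppose that $\Delta$ is not constant. We shall extend the product $h\Delta$ to a factorization of $f$.

The polynomial $h$ is irreducible and does not divide $\Delta$. Hence $(h,\Delta)$ is a complete intersection ideal. It has no embedded primes, and the components of its zero set have dimension $2a$. The part of this zero set on which $\phi(u)=0$ has dimension at most $(a-2)+(a+1)$. The part on which $u$ is critical and $\phi(u)\ne0$ has dimension at most $(a-1)+a$. Thus every component contains a pair $(u,w)$ with $u$ regular. Membership in $(h,\Delta)$ can therefore be tested over the regular locus of $E$.

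Let $\mathfrak w$ be the ideal generated by the coordinates of $w$. Suppose that, for some $j\ge2$, we have forms $G$ and $G'$, of degrees $\deg h$ and $\deg\Delta$, with
\[
 G\equiv h\bmod\mathfrak w^2,\qquad G'\equiv\Delta\bmod\mathfrak w,\qquad f\equiv GG'\bmod\mathfrak w^j.
\]
For $j=2$ we can take $G=h$ and $G'=\Delta$. Let $\rho$ be the part of $f-GG'$ of degree $j$ in $w$. For $B\in T_E$, substituting $w=A(t)u$ and using \eqref{eq:arc} gives
\[
 G(u,A(t)u)\,G'(u,A(t)u)\equiv-t^j\rho(u,Bu)\pmod{t^{j+1}}.
\]
The second factor has constant term $\Delta(u)$. So the first factor is divisible by $t^j$, and $\Delta(u)$ divides $\rho(u,Bu)$.

Choose $B_1,\dots,B_a\in T_E$. Since the last conclusion holds for every $B\in T_E$, the form $\Delta(u)$ divides $\rho(u,\sum s_iB_iu)$ in $\Kb[u,s_1,\dots,s_a]$. Let $U\subset E$ be the open set on which $B_1u,\dots,B_au$ are independent. The map $(u,s)\mapsto(u,\sum s_iB_iu)$ is an isomorphism from $U\times\mathbb A^a$ onto the hypersurface $h=0$ in $U\times W$. Thus $\rho\in(h,\Delta)$ over $U$. Such open sets cover the regular locus, so $\rho\in(h,\Delta)$.

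Write $\rho=h\alpha+\Delta\beta$, with $\alpha$ and $\beta$ bihomogeneous. Their degrees in $w$ are $j-1$ and $j$. Then $G+\beta$ and $G'+\alpha$ satisfy the same congruences with $j+1$ in place of $j$. Once $j>\deg f$ we obtain $f=GG'$, contrary to the irreducibility of $f$.
\end{proof}

\begin{lemma}\label{lem:threshold}
We have $\lct(\fb)\le2$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:Delta} we may assume $D=\Delta=1$. The singular locus of the affine hypersurface $h=0$ is
\[
 \{(u,w):\phi(u)=0,\ (d\phi_u)^{\mathsf T}w=0\}.
\]
The matrix $d\phi_u$ is square, so its kernel has the same dimension as that of its transpose. This locus therefore has the same dimension as the first jet scheme
\[
 \{(u,x):\phi(u)=0,\ d\phi_u(x)=0\}
\]
of the scheme defined by $\fb$. By Theorem~\ref{thm:lct}(i), this dimension is less than $2a-2$. So the projective hypersurface $h=0$ has singular locus of dimension at most $2a-4$.

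The forms $t^{-1}f(u,tw)$ define hypersurfaces isomorphic to $\Sigma$ for $t\ne0$, and they specialize to $h$ at $t=0$. By upper semicontinuity, the singular locus of $\Sigma$ also has dimension at most $2a-4$. Theorem~\ref{thm:count}(ii) gives
\[
 |\Sigma(K)|=q^{2a}+q^{2a-1}+O(q^{2a-3/2}).
\]
On the other hand, $\theta_{a+1}^2\ge q^{2a}+2q^{2a-1}$. All members of $\cF$ lie on $\Sigma$, so Lemma~\ref{lem:johnson} yields $\theta_{a+1}/N\ge(1-o(1))/q$. Thus $N=O(q^{a+1})$, contrary to \eqref{eq:dense}.
\end{proof}

Combining these lemmas gives the bound in the remaining case.

\begin{proposition}\label{prop:hyper}
We have $m\ge2$ and $N=O\bigl(q^{\min\{2a-m,\ a+2m\}}\bigr)$.
\end{proposition}

\begin{proof}
The first exponent is given by Lemma~\ref{lem:lines}, and it is the smaller one if $2m>a$. If $2m\le a$, then Lemma~\ref{lem:threshold} and Proposition~\ref{prop:zeros} give $\kappa_E\ge q^{a-2m}$. The second exponent now follows from \eqref{eq:kappa}.

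Suppose that $m=1$. Then $D=1$ and $\phi$ is a linear map of rank $\lct(\fb)\le2$. Since $a\ge2$, there is a nonzero $x\in\ker\phi$. Polarizing the second identity in \eqref{eq:arc} gives $\langle\phi(u),Bx\rangle=0$ for all $u\in E$ and $B\in T_E$. If $u$ is regular, then $\phi(u)\ne0$, so $x\in R_E(\phi(u))\setminus\langle u\rangle$. By \eqref{eq:nondeg}, every tangent triple containing $E$ is degenerate, contrary to our choice of $Z$.
\end{proof}

\section{The sunflower bound}\label{sec:main}

We return to finite fields and collect the results of the previous two sections.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $C_k$ with the following property. Let $\fq$ have characteristic greater than $C_k$, and let $\cF$ be a $(k,1)$-code over $\fq$ which is not a sunflower. Then
\[
 |\cF|\le C_k\,q^{5(k-1)/3}.
\]
If $k=4$, then $|\cF|\le C_4\,q^4$.
\end{theorem}

\begin{proof}
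Put $\nu=\frac53(k-1)$ if $k\ne4$, and $\nu=4$ if $k=4$. In both cases $\nu\ge k$. If the statement fails, then for every $i$ there is a field $\mathbb F_{q_i}$ of characteristic greater than $i$ and a $(k,1)$-code over it which is not a sunflower and has more than $iq_i^\nu$ members. By Lemma~\ref{lem:basic}(iii), we may take the ambient dimension to be $6k$. The ultraproduct of these codes satisfies the assumptions of Section~\ref{sec:variety}.

By Propositions~\ref{prop:nonlinear}, \ref{prop:codim} and~\ref{prop:hyper}, we have $N=O(q^\tau)$, where $\tau$ is one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tau=\min\{2a,\frac32a+2c\}$, with $c\ge1$. Then $\tau\le\frac15\cdot2a+\frac45\bigl(\frac32a+2c\bigr)=\frac85(a+c)$.
\item $\tau=a+\lfloor a/2\rfloor$. Then $\tau\le\frac32a$.
\item $\tau=\min\{2a-m,a+2m\}$, with $m\ge2$. Then $\tau\le\frac23(2a-m)+\frac13(a+2m)=\frac53a$.
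\end{enumerate}
By \eqref{eq:ac}, in each case $\tau\le\frac53(k-1)$. If $k=4$, then $a\le2$ in (a) and $a\le3$ in (b) and (c), so that $\tau\le4$. Hence $N=O(q^\nu)$, contrary to \eqref{eq:dense}.
\end{proof}

\begin{corollary}\label{cor:prime}
Fix $k\ge3$, and let $p$ range over all primes. The largest size of a $(k,1)$-code over $\mathbb F_p$ which is not a sunflower is $O_k(p^{5(k-1)/3})$. For $k=4$ it is $\Theta(p^4)$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} for $p>C_k$ and Lemma~\ref{lem:basic}(ii) for the finitely many remaining primes. The lower bound is Example~\ref{ex:plucker}.
\end{proof}

The theorem has the following formulation in the rank metric. No linearity is assumed.

\begin{corollary}\label{cor:matrices}
Let $k\ge3$ and let $\fq$ have characteristic greater than $C_k$. Let $\mathcal M$ be a set of $k\times n$ matrices over $\fq$ such that the difference of any two distinct elements has rank $k-1$. If $|\mathcal M|>C_kq^{5(k-1)/3}$, then there is a nonzero $x\in\fq^k$ such that $xA$ is the same for all $A\in\mathcal M$.
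\end{corollary}

\begin{proof}
The row spaces of the matrices $(I_k\mid A)$ form a $(k,1)$-code. By Theorem~\ref{thm:main} they have a common nonzero vector $(x,y)$. Then $x\ne0$, and $xA=y$ for all $A\in\mathcal M$.
\end{proof}

\begin{remark}
The proof does not give a value for $C_k$. Characteristic zero is used for generic smoothness, for the linearity of varieties with vanishing second fundamental form, and in the results on log canonical thresholds. The argument therefore gives no bound for large fields of a fixed characteristic. In large characteristic and for $k\ge5$, it leaves the true exponent between $k$ and $\frac53(k-1)$.
\end{remark}

\end{document}
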